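\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
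\newcommand{\N}{\mathcal N}
\newcommand{\p}{\mathcal P}
\newcommand{\Sl}{\mathcal S}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Yang--Mills Morse Homology in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an integral Morse complex from the Yang--Mills gradient flow for
every compact structure group over every closed manifold of dimension two or
three, and show that it computes the singular homology of the sublevel sets.
No nondegeneracy or irreducibility is assumed. Over a Riemann surface we
determine the exact energy up to which the Yang--Mills functional is
Morse--Bott. Below this energy the unperturbed flow is automatically
Morse--Smale. Above it, transversality can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension two or three.
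Let $G$ be a compact Lie group with an $\Ad$-invariant inner product on its Lie
algebra, and let $P\to M$ be a principal $G$-bundle. We write $\A(P)$ for the
space of connections, $\G(P)$ for the gauge group, and $\G_0(P)$ for the
subgroup that fixes one fibre pointwise. The Yang--Mills functional
$\YM(A)=\frac12\|F_A\|_{L^2}^2$ has the negative $L^2$ gradient flow
\begin{equation}\label{eq:YMF}
\partial_sA+d_A^*F_A=0 .
\end{equation}

The Morse theory of $\YM$ over a Riemann surface $\Sigma$ goes back to Atiyah
and Bott \cite{AB}, and the analysis of \eqref{eq:YMF} in dimensions two and
three to R\aa de \cite{Ra}. Swoboda \cite[Theorem 1.1]{Sw1} used the flow to
define a chain complex over $\Z_2$ for the sublevel sets of $\YM$ in
$\A(P)/\G_0(P)$ when $M=\Sigma$. Its generators are the critical points of a
Morse function on the set of Yang--Mills connections, and its boundary operator
counts cascades of flow lines of a generically perturbed functional. For
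$\Sigma=S^2$ its homology is identified in \cite{Sw2} with the heat flow
homology of the based loop group.

That construction presupposes that $\YM$ is Morse--Bott. This is false in
general, for instance at the product $SU(2)$ connection on a torus
\cite{Fe}. Two further questions are recorded as open in \cite{Sw1,JS}. One is
whether the unperturbed flow is Morse--Smale. The other is whether
\eqref{eq:YMF} defines a Morse homology in dimension greater than two. In this
article we remove the Morse--Bott hypothesis, answer the first question for
surfaces and the second in dimension three, and compute the homology with
integer coefficients.

Our setup is as follows. Fix a closed manifold $Q$ with a free action of $G$.
The gauge group acts on $Q$ by evaluation at a fixed point of $P$, and we put
\[
\B=\B_Q\coloneqq(\A(P)\times Q)/\G(P).
\]
The main case is $Q=G$, where $\B=\A(P)/\G_0(P)$. Let $f\colon\B\to\R$ be
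induced by $\YM$. For a regular value $a$ let $\B^a\coloneqq\{f<a\}$, and let
$\p\subseteq\B^a$ be the set of critical points of $f$ in $\B^a$. Equation
\eqref{eq:YMF}, with the point of $Q$ held fixed, defines a semiflow on $\B^a$.
A \emph{perturbation} is a vector field $Y$ added to its generator. It is
\emph{regular} if the perturbed semiflow is Morse--Smale in the sense of
Definition \ref{def:regular}. In that case $CM_*^a(Y)$ is the free abelian
group on the rest points, graded by the Morse index, and $\partial$ counts flow
lines with signs.

\subsection{Main results}

\begin{thm}[Main result]\label{thm:main}
Let $\dim M\in\{2,3\}$, let $G$, $P$, $Q$ be arbitrary, and let $a$ be a
regular value of $\YM$.
\begin{enumerate}
\item[(i)] There are arbitrarily small regular perturbations supported in any
prescribed neighbourhood of $\p$.
\item[(ii)] For every regular perturbation $Y$ one has $\partial\circ\partial=0$ and
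\[
H_*\big(CM^a_*(Y),\partial\big)\cong H_*(\B^a;\Z).
\]
\end{enumerate}
\end{thm}

Over a closed oriented surface $\Sigma$ we can say exactly when the complex of
\cite{Sw1} makes sense. The simple ideals of the fibres of $\ad(P)$ form a
finite covering of $\Sigma$. Each of its components $\Sigma_j$ carries a
tautological bundle $\mathfrak s_j$ of simple Lie algebras. If $G$ is
connected, there is one copy $\Sigma_j=\Sigma$ for each simple factor of $G$.
Call $\mathfrak s_j$ \emph{coprime} if $\mathfrak s_j\cong\mathfrak{su}(E)$ for
a Hermitian bundle $E$ whose rank $n$ and degree $d$ are coprime. In that case
write the inner product as $-\kappa\tr(\xi\eta)$, and define
$r\in\{0,\dots,n-1\}$ by $rd\equiv-2\pmod n$. Set
\begin{equation}\label{eq:threshold}
a_j\coloneqq
\begin{cases}
\dfrac{8\pi^2\kappa}{\vol(\Sigma_j)\,n\,r(n-r)}&\text{if $\mathfrak s_j$ is coprime and $n\ge3$},\\[2mm]
\infty&\text{if $\mathfrak s_j$ is coprime and $n=2$},\\
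0&\text{otherwise}.
\end{cases}
\end{equation}
Put $a_*\coloneqq\infty$ if $\Sigma$ has genus zero or there are no simple
ideals, and $a_*\coloneqq\min\YM+\min_ja_j$ otherwise.

\begin{thm}[Morse--Bott implies Morse--Smale]\label{thm:surface}
Let $M=\Sigma$ be a closed oriented surface, let $G$, $P$, $Q$ be arbitrary,
and let $a$ be a regular value of $\YM$.
\begin{enumerate}
\item[(i)] The function $f$ is Morse--Bott on $\B^a$ if and only if $a<a_*$.
\item[(ii)] If $a<a_*$, then every flow line and every broken flow line of the
\emph{unperturbed} flow in $\B^a$ is transversally cut out.
\item[(iii)] If $a<a_*$, then for a generic Morse datum on $\p$ the signed count
of cascades of unperturbed flow lines defines a chain complex over $\Z$. Its
homology is $H_*(\B^a;\Z)$.
\end{enumerate}
\end{thm}

For $Q=G$, the reduction modulo $2$ of the complex in (iii) is the complex of
\cite{Sw1} with perturbation zero. So wherever the hypothesis of that
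construction holds, no perturbation is needed and the result is singular
homology. In positive genus, $a_*=\infty$ for $U(2)$ bundles of odd degree and
for the nontrivial $SO(3)$ bundle. On the other hand $a_*=0$ for every
nontrivial connected and simply connected $G$, and then only Theorem
\ref{thm:main} applies.

One would like to dispense with perturbations at all energies. This fails even
between critical manifolds at which $f$ is Morse--Bott.

\begin{prop}\label{prop:example}
Let $\Sigma$ have genus at least two and let $P$ be the $U(3)$ bundle of degree
two. There is a flow line of \eqref{eq:YMF} such that $f$ is Morse--Bott at both
of its limits and along which the unstable and stable manifolds are not
transverse.
\end{prop}

Section \ref{sec:functional} introduces charts and a metric on $\B$ and
computes the threshold $a_*$. Sections \ref{sec:flow} and \ref{sec:compact}
treat the local and global theory of the perturbed semiflow. Generic and
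automatic transversality, and Proposition \ref{prop:example}, are the subject
of Section \ref{sec:trans}. The two theorems are proved in Section
\ref{sec:homology}. The appendix describes orbits near a critical manifold.

\subsection{Further comments and related results}

\subsubsection*{Equivariant theory}
If $Q$ is $k$-connected, then $H_j(\B_Q^a;\Z)$ is the $G$-equivariant homology
of the sublevel set in $\A(P)/\G_0(P)$ for $j<k$. Hence both theorems include
the equivariant theory proposed in \cite[Section 1.2]{Sw1}.

\subsubsection*{Scope}
The perturbations in Theorem \ref{thm:main} are vector fields on $\B$. Unlike
the potentials in \cite{Sw1}, they need not be invariant under the residual
action of $G$, which is what allows reducible connections. We make no claim in
dimension four or higher, where Lemma \ref{lem:Kb} fails in general. No result
of \cite{Sw1,Sw2} is used in the proofs.

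\subsubsection*{Related work}
Cascades are due to Frauenfelder \cite{Fr}. In finite dimensions, and under a
stronger transversality assumption, Banyaga and Hurtubise \cite{BH} identified
the cascade complex with the Morse complex of a perturbed function. We follow
their strategy, including their way of defining signs. Its use for $\YM$ over
$S^2$ is indicated without proof in \cite{Sa}. Cellular filtrations for
infinite-dimensional Morse complexes were developed by Abbondandolo and Majer
\cite{AM}, and for the heat semiflow by Weber \cite{We}. The flow in a Coulomb
slice is studied in \cite{Fe}. The exact sequences \eqref{eq:sequences} are a
special case of Wilkin's description of flow lines \cite{Wi1}. The closest
earlier result to Theorem \ref{thm:surface}(ii) that we know is Wilkin's
Morse--Bott--Smale theorem for the energy function on moduli spaces of rank two
Higgs bundles \cite[Proposition 5.2]{Wi2}, which concerns a different flow. In
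genus zero, (ii) is the analogue of the transversality of Bruhat and Birkhoff
strata in loop groups \cite{PS}.

\section{Yang--Mills functional}\label{sec:functional}

\subsection{Preliminaries}

Put $\sigma\coloneqq7/4$. Then $H^\sigma\subseteq C^0$, and multiplication
$H^\sigma\times H^r\to H^r$ is continuous for $|r|\le\sigma$. We use connections
of class $H^\sigma$ and gauge transformations of class $H^{\sigma+1}$. The
action of $\G(P)$ on $\A(P)\times Q$ is smooth and proper. It is free because
evaluation embeds each stabilizer in $G$. We write the infinitesimal action at
$(A,e)$ as $\xi\mapsto(d_A\xi,\xi_e)$.

Choose a smooth connection $A_0$, a point $e_0\in Q$, and a linear map
$\rho\colon T_{e_0}Q\to\Omega^0(\ad(P))$. Identify a neighbourhood of $e_0$ with
a neighbourhood of zero in $T_{e_0}Q$, write $d_0\coloneqq d_{A_0}$, and set
\[
\Sl^r\coloneqq\{(\alpha,v)\in H^r\oplus T_{e_0}Q\mid d_0^*\alpha+\rho v=0\},
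\qquad D_p\xi\coloneqq d_0^*d_A\xi+\rho\,\xi_e .
\]
Here $p=(\alpha,v)\in\Sl^\sigma$ stands for $(A,e)=(A_0+\alpha,v)$. Near a point
at which
\begin{equation}\label{eq:Dp}
D_p\colon H^{r+2}\to H^r\quad\text{is invertible for }r\in\{\sigma-2,\,0,\,\sigma-1\},
\end{equation}
the space $\Sl^\sigma$ is a transversal to the gauge orbits, and hence a chart
of $\B$. Below, \emph{chart} always means a chart of this kind.

\begin{lem}\label{lem:charts}
The charts cover $\B$. If $A$ is smooth, there is a chart centred at $[A,e]$.
\end{lem}

\begin{proof}
Given $(A,e)$, let $\rho_1\colon T_eQ\to\ker d_A$ be a left inverse of the
injective map $\ker d_A\ni\xi\mapsto\xi_e$. The operator
$\xi\mapsto d_A^*d_A\xi+\rho_1\xi_e$ is Fredholm of index zero between the
spaces in \eqref{eq:Dp}. Its two terms are orthogonal. So an element of its
kernel satisfies $d_A\xi=0$ and $\xi=\rho_1\xi_e=0$, and the operator is
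invertible. If $A$ is smooth, take $(A_0,e_0,\rho)=(A,e,\rho_1)$. In general,
take $e_0=e$ and smooth $(A_0,\rho)$ close to $(A,\rho_1)$. The implicit
function theorem gives a gauge transformation near the identity that moves
$(A,e)$ into $\Sl^\sigma$, and \eqref{eq:Dp} is an open condition.
\end{proof}

On pairs $(\alpha,v)$ with $\alpha\in L^2$, $d_A^*\alpha\in L^2$ and
$v\in T_eQ$, consider the gauge-invariant norm given by
\begin{equation}\label{eq:metric}
\|\alpha\|_{L^2}^2+\|d_A^*\alpha\|_{L^2}^2+|v|^2,
\end{equation}
where $Q$ has an invariant metric. Dividing by the infinitesimal action of
$H^2$ gives a smooth Hilbert bundle $T^0\B\supseteq T\B$. By \eqref{eq:Dp} with
$r=0$, it is trivialized over a chart by $\Sl^0$. We denote its norm by
$|\cdot|$ and take gradients with respect to it. The second term in
\eqref{eq:metric} makes the quotient norm nondegenerate, since functions of
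class $H^2$ have point values. It does not change the flow. Indeed
$d_A^*d_A^*F_A=0$, so
\[
Z\coloneqq-\nabla f=[-d_A^*F_A,0],\qquad |Z|=\|d_A^*F_A\|_{L^2}.
\]
We put $|Z|=\infty$ if $d_A^*F_A\notin L^2$. By elliptic regularity, a point $p$
of a chart has $|Z(p)|<\infty$ if and only if $p\in\Sl^2$.

\begin{lem}\label{lem:Kb}
The sets $\K_b\coloneqq\{f\le a,\ |Z|\le b\}$ are compact. In particular $\p$ is
compact. The set $f(\p)$ is finite.
\end{lem}

\begin{proof}
On $\K_b$ the Bianchi identity and the Weitzenb\"ock formula give
\[
\|\nabla_AF_A\|_{L^2}^2\le b^2+C\|F_A\|_{L^2}^2+C\|F_A\|_{L^3}^3 .
\]
As $\dim M\le3$, the last term is at most
$C\|F_A\|_{L^2}^{3/2}(\|F_A\|_{L^2}+\|\nabla_AF_A\|_{L^2})^{3/2}$. Thus
$\|\nabla_AF_A\|_{L^2}$ and $\|F_A\|_{L^6}$ are bounded. By Uhlenbeck's theorem
\cite{Uh} and the elliptic estimate in local Coulomb gauges (cf.\
\cite[Sections 2.3 and 4.4]{DK}), the connections are bounded in $H^2$ modulo
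gauge. The embedding $H^2\subseteq H^\sigma$ is compact and $|Z|$ is lower
semicontinuous, so $\K_b$ is compact. Finally, near a Yang--Mills connection
$A_0$ one has $\|d_A^*F_A\|_{H^{-1}}\ge c\,|\YM(A)-\YM(A_0)|^\vartheta$ for some
$c,\vartheta>0$ \cite[Proposition 7.2]{Ra}. So $f$ is locally constant on
$\p=\K_0$.
\end{proof}

Every point of $\p$ has a smooth representative.

\subsection{Critical manifolds}\label{sec:crit}

In this subsection $M=\Sigma$ is an oriented surface of genus $g$. We say that
$f$ is Morse--Bott at a critical point if the critical set is locally a
submanifold whose tangent spaces are the kernels of the Hessian. Since
$\B_Q=(\B_G\times Q)/G$, we may assume $Q=G$.

Put $\Phi\coloneqq*F_A$. Then \eqref{eq:YMF} reads $\partial_sA=*d_A\Phi$, and
the Hessian is $H_A=d_A^*d_A+*[\Phi,\,\cdot\,]$. For $1$-forms one has
$[*\beta\wedge\eta]=-[\beta\wedge*\eta]$. Expanding $d_A[\Phi,*\eta]$ therefore
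gives
\begin{equation}\label{eq:identity}
*d_AH_A\eta+*[*d_A\Phi\wedge\eta]=\Delta_A(*d_A\eta)
\qquad\text{whenever }d_A^*\eta=0 .
\end{equation}
If $A$ is Yang--Mills, then $\Phi$ is parallel and
$\mathfrak l\coloneqq\ker\ad\Phi$ is a flat subbundle of $\ad(P)$. Let
$\mathfrak h_A$ be the Lie algebra of parallel sections of $\ad(P)$. These
sections take values in $\mathfrak l$.

\begin{lem}\label{lem:MB}
Let $A$ be a Yang--Mills connection.
\begin{enumerate}
\item[(i)] $\ker H_A\cap\ker d_A^*$ is the space $H^1(\mathfrak l)$ of harmonic
$1$-forms with values in $\mathfrak l$.
\item[(ii)] If $g=0$, or if $\mathfrak h_A$ is fibrewise central in
$\mathfrak l$, then $f$ is Morse--Bott at $A$.
\item[(iii)] If $g\ge1$ and $\mathfrak h_A$ is nonabelian, then $f$ is not
Morse--Bott at $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $H_A\eta=0$ and $d_A^*\eta=0$. By \eqref{eq:identity}, the section
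$\zeta=*d_A\eta$ is parallel. It is also orthogonal to all parallel sections, so
$\zeta=0$. Then $[\Phi,\eta]=0$. The converse is clear.

(ii) By Lyapunov--Schmidt reduction, the critical set is locally contained in a
manifold tangent to the kernel of the Hessian. So it suffices to find a
manifold of critical points with this tangent space. If $g=0$, then
$H^1(\mathfrak l)=0$ and the $G$-orbit will do. In the other case the map
$\alpha\mapsto*(d_A\alpha+\frac12[\alpha\wedge\alpha])$ sends coclosed
$\mathfrak l$-valued $1$-forms to sections of $\mathfrak l$ orthogonal to
$\mathfrak h_A$. As a map to that space it is a submersion at zero, with kernel
$H^1(\mathfrak l)$. Its zeros give Yang--Mills connections $A+\alpha$. Together
with the directions of $Q$ they form the required manifold.

(iii) By (i) and the Euler characteristic of $\mathfrak l$, the kernel of the
Hessian on $\B_G$ has dimension
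\[
\dim H^1(\mathfrak l)+\dim G-\dim\mathfrak h_A
=\dim G+(2g-2)\rk\mathfrak l+\dim\mathfrak h_A .
\]
Choose a noncentral $\xi\in\mathfrak h_A$ and a real harmonic $1$-form
$\omega\ne0$. The connections $A_t=A+t\,\omega\otimes\xi$ are Yang--Mills and
have the same curvature. The deformation twists each eigenbundle of $\ad\xi$ in
$\mathfrak l\otimes\mathbb C$ with nonzero eigenvalue by a flat line bundle,
which is nontrivial for small $t\neq0$. Only finitely many characters occur in
the holonomy of $\mathfrak l\otimes\mathbb C$. So for small $t\ne0$ the algebra
$\mathfrak h_{A_t}$ is the centralizer of $\xi$ in $\mathfrak h_A$. Thus the
dimension of the kernel is not locally constant on the critical set.
\end{proof}

From now on let $g\ge1$. The space $\A(P)$ is the product of an affine space of
$1$-forms with values in the centre of $\ad(P)$ and the spaces of Lie algebra
connections on the bundles $\mathfrak s_j\to\Sigma_j$. The functional is a sum
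and the flow is a product. On the central factor the functional is convex, so
all its critical points are minima.

Consider a coprime factor $\mathfrak s_j=\mathfrak{su}(E)$. We lift connections
to $E$ by fixing a connection of constant curvature on $\det E$. A Yang--Mills
connection splits $E$ into the eigenbundles $E_1,\dots,E_k$ of $i\Phi$. These
are polystable, with slopes $\mu_1>\dots>\mu_k$ and eigenvalues
$2\pi\mu_i/\vol(\Sigma_j)$ \cite{AB}. The energy of this factor is
\begin{equation}\label{eq:energy}
\frac{2\pi^2\kappa}{\vol(\Sigma_j)}\sum_i\rk E_i\,\Big(\mu_i-\frac dn\Big)^2 .
\end{equation}
Put $\mathbf u\coloneqq(n,d)$, and define the \emph{height} of a point $(t,e)$
as $ne-dt$. For each integer $y$ there is at most one lattice point of height
$y$ with $0<t<n$. Let $z_1$ be the one of height $1$, and put
\[
z_y\coloneqq\tfrac12\mathbf u+y\big(z_1-\tfrac12\mathbf u\big)
\qquad(y=1,3,5,\dots).
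\]

\begin{lem}\label{lem:lattice}
Let $\mathfrak s_j$ be coprime. A Yang--Mills connection on it of energy less
than $a_j$ has $k\le2$, and each $E_i$ has coprime rank and degree. If $k=2$,
then $(\rk E_1,\deg E_1)=z_y$ for some odd $y$, and every lattice point other
than $0$ and $\mathbf u$ in the triangle $0,z_y,\mathbf u$ is a point $z_{y'}$.
If $a_j<\infty$, there is a Yang--Mills connection of energy $a_j$ with
nonabelian $\mathfrak h_A$.
\end{lem}

\begin{proof}
Let $k\ge2$, and let $\Delta$ be the convex hull of $0$ and the partial sums of
the vectors $(\rk E_i,\deg E_i)$. Let $y(t)$, $0\le t\le n$, be the height of its
upper boundary. The sum in \eqref{eq:energy} equals $n^{-2}\int_0^ny'(t)^2\,dt$.
Suppose $\Delta$ contains a lattice point of height $2$. Then $n\ge3$, and the
first coordinate of this point is the number $r$ in \eqref{eq:threshold}. Since
$y(r)\ge2$ and $y(0)=y(n)=0$, the Cauchy--Schwarz inequality gives
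\[
\frac1{n^2}\int_0^ny'(t)^2\,dt\ \ge\ \frac1{n^2}\Big(\frac4r+\frac4{n-r}\Big)
=\frac4{n\,r(n-r)} .
\]
So the energy is at least $a_j$, with equality if $\Delta$ is the triangle with
that apex.

Hence, below $a_j$, there is no such point. Use lattice coordinates $(x,y)$ in
which $y$ is the height and $\mathbf u=(1,0)$. If $\Delta$ has height $1$, it is
the triangle with apex $z_1$. Otherwise its section at $y=2$ lies in an interval
$(c,c+1)$ with $c\in\Z$. Joining a point $(x,y)\in\Delta$ with $y\ge2$ to $0$
and to $\mathbf u$ gives
\[
cy/2<x<cy/2+1 .
\]
So a lattice point of $\Delta$ with $y\ge2$ satisfies $2x-cy=1$, and $c$ and $y$
are odd. The line $2x-cy=1$ passes through $\frac12\mathbf u$ and has a lattice
point of height $1$. That point lies in $\Delta$ by convexity, so it is $z_1$.
Therefore all lattice points of $\Delta$ other than $0,\mathbf u$ are points
$z_y$. It follows that $\Delta$ is a triangle whose edges contain no lattice
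points except the vertices. This proves the first two assertions.

If $n\geq3$, consider the triangle with apex $(x,2)$ of height $2$. One of its
edge vectors $(x,2)$ and $(1-x,-2)$ is divisible by two. In positive genus every
Hermitian bundle has a connection with constant central curvature \cite{AB}. So
the corresponding summand can be taken of the form $E'\oplus E'$, and then
$\mathfrak h_A\supseteq\mathfrak{su}(2)$.
\end{proof}

\begin{lem}\label{lem:noncoprime}
If $\mathfrak s_j$ is not coprime, it has a flat connection with nonabelian
$\mathfrak h_A$.
\end{lem}

\begin{proof}
Let $\mathfrak k$ be the fibre and $K$ the simply connected group with Lie
algebra $\mathfrak k$. Let $\Gamma\subseteq\Out(\mathfrak k)$ be the image of
the monodromy of $\mathfrak s_j$. By obstruction theory, the bundles with this
monodromy are classified by twisted $H^2$ with coefficients in the centre
$Z(K)$, that is, by the coinvariants $Z(K)_\Gamma$. In each class we need a
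representation of $\pi_1(\Sigma_j)$ in $\Aut(\mathfrak k)$ that fixes a
nonabelian subalgebra. Except in Case 2, we send the first pair of standard
generators to commuting automorphisms $x,y$ and all other generators to $1$.

\emph{Case 1: $\Gamma=1$.} By \cite{Go}, every $c\in Z(K)$ is a commutator
$[x,y]$ in $K$. If the centralizer of such a pair is finite, then $K=SU(n)$ and
$c$ generates the centre \cite[Proposition 4.1.1]{BFM}. This is the coprime
case. Otherwise the centralizer contains a circle $T$. The commuting operators
$\Ad x$ and $\Ad y$ have a common eigenvector in a weight space of $T$ with
nonzero weight. Multiply $x$ and $y$ by elements of $T$ so that both eigenvalues
become $1$. The commutator is unchanged, and the fixed subalgebra is now
nonabelian.

\emph{Case 2: $\Gamma\neq1$ and $Z(K)_\Gamma=0$.} Lift the monodromy to diagram
automorphisms. These fix a principal $\mathfrak{su}(2)$.

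\emph{Case 3: $\Gamma\ne1$ and $Z(K)_\Gamma\ne0$.} Inspection of the Dynkin
diagrams shows that $\Gamma\cong Z(K)_\Gamma\cong\Z_2$, and that $\mathfrak k$
is $\mathfrak{su}(2m)$ with $m\ge2$ or $\mathfrak{so}(2m)$ with $m\ge4$. We may
choose the generators so that only the first has nontrivial monodromy.

For $\mathfrak{su}(2m)$, let $x$ be complex conjugation, and let $y$ be $1$ or
$e^{i\pi/2m}\diag(-1,1,\dots,1)$. The commutator is $1$ or a generator of the
centre, so both classes occur. Both pairs fix $\mathfrak{so}(2m-1)$.

For $\mathfrak{so}(2m)$, take first a reflection $x$ and $y=1$. Take next
\[
x=\begin{pmatrix}0&1_m\\D&0\end{pmatrix},\qquad
y=\begin{pmatrix}1_m&0\\0&-1_m\end{pmatrix},\qquad D=\diag(\pm1,1,\dots,1),
\]
with the sign chosen so that $\det x=-1$. The first bundle lifts to $O(2m)$. The
second does not, because $xy=-yx$. So both classes occur, and both pairs fix a
copy of $\mathfrak{so}(m-1)$.
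\end{proof}

\begin{prop}\label{prop:threshold}
The function $f$ is Morse--Bott at every critical point of energy less than
$a_*$. If $a_*<\infty$, it fails to be Morse--Bott at some critical point of
energy $a_*$.
\end{prop}

\begin{proof}
Genus zero is covered by Lemma \ref{lem:MB}(ii). Let $g\geq1$. Every
$\mathfrak s_j$ has a flat connection, so $\min\YM$ is the minimum on the
central factor. At a critical point of energy less than $a_*$, the $j$-th factor
has energy less than $a_j$. Hence it is coprime, and by Lemma \ref{lem:lattice}
the summands $E_i$ are stable. Its parallel sections are scalar on each $E_i$,
so Lemma \ref{lem:MB}(ii) applies. For the second assertion, use the connection
from Lemma \ref{lem:lattice} or \ref{lem:noncoprime} on a factor with least
$a_j$, use minima on the other factors, and apply Lemma \ref{lem:MB}(iii).
\end{proof}

\section{Yang--Mills gradient flow}\label{sec:flow}

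We return to general $M$ and $Q$. In a chart, $Z$ is represented by
\[
Z(p)=(-d_A^*F_A+d_A\Psi,\ \Psi_e),\qquad \Psi\coloneqq D_p^{-1}d_0^*d_A^*F_A .
\]
The difference $d_A^*F_A-d_0^*d_0\alpha$ is a smooth function of
$\alpha\in H^\sigma$ with values in $H^{\sigma-1}$, and $d_0^*d_0^*d_0$ has order
one. By \eqref{eq:Dp}, $\Psi\in H^\sigma$ depends smoothly on $p$.

The space $\Sl^r$ is the sum of $\ker d_0^*$ and a finite-dimensional space of
smooth elements. Let $\Pi$ be the $L^2$ projection onto $\ker d_0^*$. Define $L$
as $\Pi d_0^*d_0$ on the first summand and as zero on the second. If the
summands are declared orthogonal, $L$ is nonnegative and self-adjoint on
$\Sl^0$, with domain $\Sl^2$ and compact resolvent. For $0\le r\le2$ we use the
norm $\|p\|_r\coloneqq\|(1+L)^{r/2}p\|_0$ on $\Sl^r$. Since $(1-\Pi)d_0^*d_0$
has order zero,
\begin{equation}\label{eq:semilinear}
Z(p)=-Lp+R(p),\qquad R\colon\Sl^\sigma\supseteq\text{chart}\to\Sl^{\sigma-1}\ \text{smooth}.
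\end{equation}

Cover $\p$ by finitely many balls about the origins of charts centred at points
of $\p$, and let $O_0$ be their union. We choose the balls so small that the
doubled balls have closure in $\B^a$, that $R$ is bounded on them, and that
$|\cdot|$ is uniformly equivalent to $\|\cdot\|_0$ on them.

\begin{defn}
A \emph{perturbation} is a smooth section $Y$ of $T^0\B$ with support in $O_0$
and $\|Y\|\coloneqq\sup|Y|\le1$. A \emph{flow line} of $Y$ is a continuous path
$\gamma$ in $\B^a$ that is $C^1$ after its initial time and satisfies
$\dot\gamma=(Z+Y)(\gamma)$ in $T^0\B$. It is \emph{complete} if it is defined on
$\R$.
\end{defn}

In a chart this is the semilinear parabolic equation $\dot p+Lp=R(p)+Y(p)$,
whose right-hand side is smooth from $\Sl^\sigma$ to $\Sl^0$, with $\sigma<2$.
By \cite[Sections 3.3 and 3.4]{He} it has unique local solutions. They are
smooth in $s>0$, and they depend smoothly on the initial value and on
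parameters. They also depend continuously on $Y$ in the norm $\|Y\|$. We obtain
a local semiflow $\ph_s$ on $\B$. For $Y=0$, bootstrapping shows that solutions
consist of smooth connections for $s>0$. Integrating the gauge term $\Psi$ turns
them into solutions of \eqref{eq:YMF}.

A rest point $x$ is \emph{hyperbolic} if the linearization of $Z+Y$ at $x$ has
no imaginary spectrum. Its index $\ind x$ is then the number of eigenvalues with
positive real part, counted with multiplicity. We use the following standard
picture \cite[Theorem 5.2.1]{He}. There are arbitrarily small closed balls $N_x$
about $x$ such that a forward or backward half flow line in $N_x$ converges to
$x$. Near $x$, the initial points of such half lines form submanifolds $W_x^s$
of codimension $\ind x$ and $W_x^u$ of dimension $\ind x$. We take $W^s_x$
forward invariant. Along it, $d\ph_s$ induces isomorphisms of normal spaces. The
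boundary $S_x$ of a small disc $D_x\subseteq W_x^u$ parametrizes the nonconstant
flow lines emanating from $x$, up to time shift.

A flow line $\gamma$ from $x$ to $y$ is \emph{transverse} if, for large $T$, the
map $\ph_{2T}|_{W_x^u}$ is transverse to $W_y^s$ at $\gamma(-T)$. Backward
uniqueness is not needed for this or anywhere below.

\begin{defn}\label{def:regular}
A perturbation is \emph{regular} if
\begin{enumerate}
\item[(R1)] all rest points in $\B^a$ are hyperbolic,
\item[(R2)] every complete flow line converges to rest points as $s\to\pm\infty$,
\item[(R3)] every nonconstant flow line from $x$ to $y$ with $\ind x-\ind y\le1$
is transverse.
\end{enumerate}
\end{defn}

For regular $Y$, the index strictly decreases along each nonconstant complete
flow line. Indeed, the preimage of $W^s_y$ in $W^u_x$ contains a piece of the
flow line, so under transversality its dimension $\ind x-\ind y$ is positive.

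\section{Compactness}\label{sec:compact}

\begin{prop}\label{prop:compact}
\begin{enumerate}
\item[(i)] For every perturbation, $\ph_s$ is defined on $\B^a$ for all $s\ge0$.
There is a compact set $\K\subseteq\B^a$, independent of $Y$, which every flow
line meets in every time interval of length one.
\item[(ii)] Let $\|Y_k-Y\|\to0$, and let $\gamma_k$ be flow lines of $Y_k$ on
intervals exhausting $\R$. Then a subsequence converges locally uniformly to a
complete flow line of $Y$.
\item[(iii)] For every open $O\supseteq\p$ there are $\delta,\ell>0$ with the
following property. If $\|Y\|\le\delta$, then the times at which a complete flow
line lies outside $O$ are covered by $\ell$ intervals of length one.
\end{enumerate}
\end{prop}

\begin{proof}
(i) First let $Y=0$. The form $\beta=d_A^*F_A$ satisfies $d_A^*\beta=0$ and
$\partial_s\beta+\Delta_A\beta=\{F_A,\beta\}$, where the bracket is a pointwise
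bilinear expression. The Weitzenb\"ock formula gives
\[
\tfrac12\partial_s\|\beta\|_{L^2}^2+\|\nabla_A\beta\|_{L^2}^2
\le C\|\beta\|_{L^2}^2+C\|F_A\|_{L^2}\|\beta\|_{L^4}^2 .
\]
We have
$\|\beta\|_{L^4}^2\le C\|\beta\|_{L^2}^{1/2}(\|\beta\|_{L^2}+\|\nabla_A\beta\|_{L^2})^{3/2}$.
Hence $\partial_s|Z|^2\le C(a)|Z|^2$ on $\{f\le a\}$. Also
$\int|Z|^2\,ds\le a$. So for every $s_0>0$ there is a $b$ such that solutions
lie in $\K_b$ at all times $s\ge s_0$. By Lemma \ref{lem:Kb} they exist for all
time. Choose $b$ for $s_0=1/4$. Then $\ph_{1/2}(\B^a)$ lies in the compact set
$\ph_{1/4}(\K_b)$, which is contained in $\B^a$ because $a$ is a regular value.

Now let $Y$ be arbitrary. The semigroup $e^{-sL}$ is a contraction on
$\Sl^\sigma$, and has norm at most $Cs^{-r/2}$ from $\Sl^0$ to $\Sl^r$ for
$s\le1$. By Duhamel's formula there is $s_1\in(0,\frac12]$, independent of $Y$,
such that a solution starting in one of the balls of $O_0$ stays in the doubled
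ball for time $s_1$. At that time it is uniformly bounded in $\Sl^{15/8}$, and
so lies in a fixed compact subset of $\B^a$. Outside $O_0$ the flow is
unperturbed. This gives global existence. In the first half of a unit interval a
flow line either meets $O_0$ or is unperturbed, which gives $\K$.

(ii) This follows from (i), continuous dependence, and a diagonal argument.

(iii) An unperturbed flow line that is not at a critical point loses energy.
Arguing by contradiction with (ii), we find $\beta_0,\delta>0$ such that for
complete flow lines with $\|Y\|\le\delta$,
\[
\gamma(s)\notin O\quad\Longrightarrow\quad f(\gamma(s+1))\le f(\gamma(s))-\beta_0 .
\]
Moreover $\partial_sf(\gamma)\le-|Z|(|Z|-\delta)$, so $f(\gamma)$ can increase
only in $\K_\delta$. By Lemma \ref{lem:Kb}, for small $\delta$ the set
$f(\K_\delta)$ lies in finitely many disjoint closed intervals of length at most
$\beta_0/2$. Hence $f(\gamma(s'))\le f(\gamma(s))+\beta_0/2$ whenever $s\le s'$.
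Since $0\le f<a$, a set of times that are outside $O$ and at mutual distance at
least one has at most $2a/\beta_0+1$ elements.
\end{proof}

In particular, a regular perturbation has finitely many rest points, since they
are isolated and lie in $\K$.

\section{Transversality}\label{sec:trans}

\subsection{Generic perturbations}

\begin{prop}\label{prop:generic}
For every open $O\supseteq\p$ and every $\delta>0$ there is a regular
perturbation $Y$ with support in $O$ and $\|Y\|<\delta$.
\end{prop}

\begin{proof}
We may assume $O\subseteq O_0$.

\emph{Step 1. There is a smooth map $J$ from a neighbourhood of $\p$ to some
$\R^m$ such that the gradients of its components are smooth sections of $T^0\B$,
and $dJ$ is injective on the kernel of the Hessian of $f$ at every point of
$\p$.}

Take a chart centred at a point of $\p$ and a small $t>0$. Since $\p$ is
compact, there is $t'>0$ such that $\p$ misses the closed set
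\[
\{t/2\le\|p\|_\sigma\le t,\ \|p\|_0\le t'\}.
\]
Let $\chi_0$ be a cutoff function supported in $(-1,1)$ and equal to $1$ near
zero, and let $w$ run through a basis of the kernel at the centre. The functions
$\chi_0(\|p\|_0^2/t'^2)\langle p,w\rangle_0$ on $\{\|p\|_\sigma\le t\}$, extended
by zero, are smooth off that closed set. Their differentials are smooth maps
into the dual of $\Sl^0$. They have the required injectivity at the centre, and
hence at nearby points of $\p$. Finitely many such families give $J$.

\emph{Step 2. We achieve (R1) and (R2).}

Choose a cutoff function $\chi$ equal to $1$ on a neighbourhood $O'$ of $\p$,
with support in a subset of $O$ on which $\nabla J$ is defined and bounded. For
small $v\in\R^m$ put $V\coloneqq\langle v,J\rangle$ and
$Y_v\coloneqq-\chi\nabla V$. By Proposition \ref{prop:compact}(iii), all rest
points lie in a neighbourhood of $\p$ that shrinks as $v\to0$. In a chart they
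are the zeros of the smooth map
\[
(p,v)\mapsto-p+(1+L)^{-1}\big(p+R(p)-\nabla V(p)\big)\in\Sl^\sigma .
\]
Its derivative in $p$ is Fredholm of index zero. At a critical point of $f+V$
the linearization of $\nabla(f+V)$ is self-adjoint for the metric. So by Step 1
the map is a submersion along $\p\times\{0\}$, and hence nearby. By Sard's
theorem, for almost every small $v$ the linearization is invertible at all rest
points. Being self-adjoint, it is then hyperbolic. Fix such a $v$.

In $O'$ the function $f+V$ strictly decreases along nonconstant flow lines. By
Proposition \ref{prop:compact}, the limit sets of a complete flow line are
compact, connected and invariant, and they lie in $O'$ if $v$ is small. So each
is a single rest point.

\emph{Step 3. We achieve (R3).}

Around the rest points $y$ choose disjoint concentric balls
$N_y\subset N_y'\subseteq O'$, so small that the local picture of Section
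\ref{sec:flow} holds on $N_y'$. Take $W_y^s$ and $D_y$ inside $N_y$. By
nondegeneracy, $|\nabla(f+V)|$ has a positive lower bound on the shells
$N_y'\setminus N_y$.

Consider vector fields $\chi_i(p)w_i$, where $w_i\in\Sl^\sigma$ and $\chi_i\ge0$
is a bump function on a ball inside an open shell. Take a countable family in
which all combinations from dense sets of centres, radii and vectors occur. Let
$C_i$ be the $C^i$ norm of the $i$-th field in the chart. Let $\mathcal Y$ be a
small ball in the separable Banach space of sums $Y'=\sum\lambda_i\chi_iw_i$
with norm $\sum C_i|\lambda_i|$. For $Y=Y_v+Y'$ the function $f+V$ still
strictly decreases in $O'$, and the flow in each $N_y$ is unchanged. So the rest
points and their local manifolds are unchanged, and (R1) and (R2) persist.

We claim that for every integer $T>0$ the smooth map
\[
S_x\times\mathcal Y\to\B,\qquad(p,Y')\mapsto\ph_T(p),
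\]
is transverse to $W_y^s$. Let $\gamma$ be a flow line with $\gamma(0)\in S_x$
and $\gamma(T)\in W^s_y$. Let $s_1\in(0,T]$ be the first time from which it
stays in $N_y$. The map $d\ph_{T-s}(\gamma(s))$ is onto the normal space of
$W_y^s$ for $s=s_1$. By continuity this also holds for some $s=s_0<s_1$ with
$\gamma(s_0)$ in the open shell. The point $\gamma(s_0)$ is visited only once,
since otherwise $\gamma$ would eventually be periodic. The derivative of
$\ph_T(p)$ in the direction $\chi_iw_i$ is
\[
\int_0^T\chi_i(\gamma(s))\,d\ph_{T-s}(\gamma(s))\,w_i\,ds .
\]
Let the support of $\chi_i$ shrink to $\gamma(s_0)$, let $w_i\to w$, and divide
by $\int\chi_i(\gamma)\,ds$. The limit is $d\ph_{T-s_0}(\gamma(s_0))w$, where $w$
is arbitrary. This proves the claim.

By the parametric transversality theorem \cite[Theorem 19.1]{AR}, for a residual
set of $Y'$ the map $\ph_T|_{S_x}$ is transverse to $W_y^s$ for all $x,y,T$. This
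gives (R3).
\end{proof}

\subsection{The unperturbed flow over a surface}

Let $M=\Sigma$, $Y=0$ and $a<a_*$. As in Section \ref{sec:crit} we may assume
$Q=G$. By Proposition \ref{prop:threshold}, $\p$ is a finite union of closed
manifolds $C$. Along $C$ the tangent bundle of $\B$ splits as
$TC\oplus\N^u\oplus\N^s$, according to the zero, negative and positive spectrum
of the Hessian. We put $\ind C\coloneqq\rk\N^u$. There are local unstable and
stable manifolds, with smooth submersions
\[
\ev_-\colon W^u(C)\to C,\qquad\ev_+\colon W^s(C)\to C
\]
given by the limits (see the appendix). Every complete flow line converges
exponentially at both ends. In a chart centred at a limit, parabolic
bootstrapping gives exponential decay in every $C^k$, also for the gauge term
$\Psi$. So the flow line is represented by a solution $A(s)$ of \eqref{eq:YMF}
that converges exponentially in $C^\infty$.

A \emph{chain} is a sequence $\gamma_1,\dots,\gamma_m$ ($m\ge1$) of nonconstant
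flow lines, with $\gamma_j$ running from $C_{j-1}$ to $C_j$ and
$\gamma_j(\infty)=\gamma_{j+1}(-\infty)$. For large $T$, nearby chains
correspond to points $q_j\in W^u(C_{j-1})$ near $\gamma_j(-T)$ such that
\begin{equation}\label{eq:chain}
\ph_{2T}(q_j)\in W^s(C_j)\quad(1\le j\le m),\qquad
\ev_+\ph_{2T}(q_j)=\ev_-q_{j+1}\quad(1\le j<m).
\end{equation}
The chain is \emph{transverse} if this finite system of equations has surjective
linearization.

\begin{lem}\label{lem:adjoint}
Suppose a chain is not transverse. Then there are representatives $A_j(s)$ and
smooth $\ad(P)$-valued $(1,0)$-forms $\theta_j(s)$ (with complex coefficients),
not all zero, such that
\begin{equation}\label{eq:theta}
\bar\partial_{A_j}\theta_j=0,\qquad
\partial_s\theta_j=-[\Lambda_j,\theta_j],\qquad\Lambda_j\coloneqq i*F_{A_j}.
\end{equation}
The pairs $(A_j,\theta_j)$ have $C^\infty$ limits $(A_j^\pm,\theta_j^\pm)$ as
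$s\to\pm\infty$, and
\[
(A_j^+,\theta_j^+)=(A_{j+1}^-,\theta_{j+1}^-),\qquad\theta_1^-=0,\qquad\theta_m^+=0 .
\]
\end{lem}

\begin{proof}
A nonzero element of the cokernel of \eqref{eq:chain} gives covectors
$\lambda_j$ at $\gamma_j(T)$, not all zero, and covectors $b_j$ on $C_j$ with
$b_0=b_m=0$, such that
\[
\lambda_j|_{TW^s(C_j)}=b_j\circ d\ev_+,\qquad
(\lambda_j\circ d\ph_{2T})|_{TW^u(C_{j-1})}=b_{j-1}\circ d\ev_- .
\]
Extend $\lambda_j$ to a covector field along $\gamma_j$ that is invariant under
the linearized flow and satisfies these two conditions near the ends. Backwards
this is done by pull-back. Forwards it is possible, uniquely, because $d\ph_s$ is
an isomorphism on the normal spaces of $W^s(C_j)$.

We claim that as $s\to\infty$, $\lambda_j(s)$ converges to $b_j$, extended by
zero on $\N^u\oplus\N^s$. Work in a chart at the limit. Let $\tau$ be large, and
let $x_k$ be the norm of $\lambda_j(k\tau)$ on $\N^u$. The tangent spaces of
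$W^s(C_j)$, on which $\lambda_j$ is prescribed, converge to $TC_j\oplus\N^s$.
The maps $d\ph_\tau(\gamma_j(k\tau))$ converge in norm to a map that expands
$\N^u$. Therefore $x_{k+1}\le\frac12x_k+o(1)(1+x_{k+1})$. So $x_k\to0$, and the
claim follows. The same argument with $\N^s$ shows that $\lambda_j(s)$ converges
to the extension of $b_{j-1}$ as $s\to-\infty$.

The residual action of $G$ commutes with the flow. So the pairing of the
$\lambda_j$ with one of its generators is constant along the whole chain. It
vanishes because $b_0=0$. Hence $\lambda_j$ is given by a $1$-form
$\eta\in H^{-\sigma}$ with $d_A^*\eta=0$, where $A=A_j$. Invariance under the
linearized flow means that $\partial_s\eta=H_A\eta$ in the sense of
distributions. Since $d_A^*\eta=0$, this is a backward heat equation. By
interior estimates, $\eta$ is smooth and converges in $C^\infty$ at both ends.
The limits lie in the kernel of the Hessian, so they are harmonic by Lemma
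\ref{lem:MB}(i).

By \eqref{eq:identity}, $\zeta=*d_A\eta$ satisfies
$\partial_s\zeta=\Delta_A\zeta$. Thus $\|\zeta\|_{L^2}$ is nondecreasing. It
tends to zero as $s\to\infty$, so $\zeta=0$. Hence $\eta$ is harmonic and
$\partial_s\eta=*[\Phi,\eta]$. Since $*=-i$ on $(1,0)$-forms, the form
$\theta_j\coloneqq\eta^{1,0}$ satisfies \eqref{eq:theta}.
\end{proof}

To analyse \eqref{eq:theta}, let $A(s)$ be a flow line on a Hermitian bundle
$E$, and put $\Lambda=i*F_A$. Solve $\partial_sg=-\Lambda g$ with $g(0)=1$. Since
$(\partial_sA)^{0,1}=\bar\partial_A\Lambda$, we have
\begin{equation}\label{eq:conj}
\bar\partial_{A(s)}=g\,\bar\partial_{A(0)}\,g^{-1},\qquad
\theta(s)=g\,\theta(0)\,g^{-1}.
\end{equation}
The endomorphism $\Lambda(s)$ converges exponentially to Hermitian limits
$\Lambda^\pm$. By Levinson's theorem on linear systems with integrable
perturbations \cite[Chapter 3, Theorem 8.1]{CL}, at each point of the surface
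\begin{equation}\label{eq:Levinson}
g(s)=(1+o(1))\,e^{-s\Lambda^\pm}c_\pm\qquad(s\to\pm\infty)
\end{equation}
with $c_\pm$ invertible.

Suppose $\Lambda^\pm$ has two eigenvalues $l_1^\pm>l_2^\pm$, with eigenbundles
$E_1^\pm,E_2^\pm$. Then we obtain the limits
\begin{align*}
\pi^+&\coloneqq\lim_{s\to\infty}e^{l_2^+s}g=\pr_2c_+,&
\iota^+&\coloneqq\lim_{s\to\infty}e^{-l_1^+s}g^{-1}=c_+^{-1}\pr_1,\\
\pi^-&\coloneqq\lim_{s\to-\infty}e^{l_1^-s}g=\pr_1c_-,&
\iota^-&\coloneqq\lim_{s\to-\infty}e^{-l_2^-s}g^{-1}=c_-^{-1}\pr_2 .
\end{align*}
The maps whose limits are taken are uniformly bounded by Gronwall's inequality.
By \eqref{eq:conj} they are holomorphic for holomorphic structures that converge
smoothly. By elliptic estimates the limits are holomorphic. With
$E=(E,\bar\partial_{A(0)})$ we get exact sequences of holomorphic bundles
\begin{equation}\label{eq:sequences}
0\to E_1^+\xrightarrow{\iota^+}E\xrightarrow{\pi^+}E_2^+\to0,\qquad
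0\to E_2^-\xrightarrow{\iota^-}E\xrightarrow{\pi^-}E_1^-\to0 .
\end{equation}
If $\theta$ has limits $\theta^\pm$, then by \eqref{eq:conj} these four maps
intertwine $\theta(0)$ with $\theta^\pm$. By \eqref{eq:theta}, the limits
commute with $\Lambda^\pm$, so they preserve $E_1^\pm$ and $E_2^\pm$.

\begin{prop}\label{prop:automatic}
If $a<a_*$, every chain in $\B^a$ is transverse.
\end{prop}

\begin{proof}
We show that the forms $\theta_j$ in Lemma \ref{lem:adjoint} all vanish.

\emph{Genus zero.} Suppose $\theta=\theta_j\ne0$. As $s\to-\infty$, every
sequence of normalized forms $\theta(s)/\|\theta(s)\|_{L^2}$ has a subsequence
converging to a holomorphic $1$-form for $A_j^-$. On the sphere, a bundle with
nonpositive central curvature has no nonzero holomorphic $1$-forms. So the limit
takes values in the eigenbundles of $\ad\Lambda^-$ with positive eigenvalue. By
\eqref{eq:theta}, $\partial_s\log\|\theta\|_{L^2}\le-c<0$ for $s\ll0$. This
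contradicts the convergence of $\theta$ as $s\to-\infty$.

\emph{Positive genus.} The equations split according to the factors of $\A(P)$.
On the central factor $\theta_j$ is constant in $s$, so it vanishes. Consider a
factor $\mathfrak s_i$. Its energy is less than $a_i$, so
$\mathfrak s_i=\mathfrak{su}(E)$ is coprime and Lemma \ref{lem:lattice} applies
to all the limits.

If the component of $A_j$ in this factor is constant, then $\theta_j$ is a
convergent solution of a linear equation with constant Hermitian coefficient. So
it is constant, and we may delete this member of the chain. If the last
remaining member ends at a minimum, then $\Lambda^+$ is scalar. In that case
\eqref{eq:conj}, \eqref{eq:Levinson} and $\theta^+=0$ give $\theta=0$, and we
delete this member too. Now every limit has exactly two eigenbundles.

Let $r_y=\frac n2+y(r_1-\frac n2)$ be the first coordinate of $z_y$. Passing to
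the dual bundle replaces $r_y$ by $n-r_y$, so we may assume $r_1\ge n/2$. Then
$r_y$ is nondecreasing in $y$. The slope of $z_y$, which is $d/n+y/(nr_y)$, is
strictly increasing in $y$.

We claim that for each member of the chain the map
\[
\pi^-\iota^+\colon E_1^+\to E_1^-
\]
is generically injective. It is nonzero. Otherwise $E_1^+\subseteq E_2^-$ by
\eqref{eq:sequences}, which contradicts the stability of $E_2^-$ because
$\mu(E_1^+)>d/n>\mu(E_2^-)$. Let $I$ be its image sheaf. By stability,
\[
d/n<\mu(E_1^+)\le\mu(I)\le\mu(E_1^-),\qquad0<\rk I\le\rk E_1^- .
\]
So $(\rk I,\deg I)$ lies in the triangle associated with $E^-$. By Lemma
\ref{lem:lattice} it is a point $z_y$. Its slope is at least that of $E_1^+$,
which is also such a point. By the monotonicity above, $\rk I\ge\rk E_1^+$. This
proves the claim.

Thus $\iota^+(E_1^+)\cap\iota^-(E_2^-)=0$ away from finitely many points, and
$\pi^+\iota^-\colon E_2^-\to E_2^+$ is generically injective as well. Since both
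maps intertwine the limits of $\theta$,
\[
\theta^-|_{E_1^-}=0\ \Longrightarrow\ \theta^+|_{E_1^+}=0,\qquad\quad
\theta^+|_{E_2^+}=0\ \Longrightarrow\ \theta^-|_{E_2^-}=0 .
\]
Apply the first implication forwards along the chain, starting from
$\theta_1^-=0$. Apply the second backwards, starting from $\theta_m^+=0$. It
follows that all $\theta_j^\pm$ vanish. Then $\pi^\pm\theta_j(0)=0$, so
$\theta_j(0)$ takes values in $\ker\pi^+\cap\ker\pi^-$. This intersection is
generically zero. Hence $\theta_j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
First consider the $U(2)$ bundle of degree one, for which $a_*=\infty$. Below
the critical points with summands of degrees $(2,-1)$ there are only those with
degrees $(1,0)$ and the minima. Nonminimal critical points have positive index
\cite{AB}. By Proposition \ref{prop:automatic}, almost every point in the
unstable manifold of type $(2,-1)$ flows to a minimum. Take such a flow line
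$A'(s)$ on a bundle $E'$, starting at $E_1^-\oplus E_2^-$, and let $g$ and
$\pi^-$ be as above.

Let $F\coloneqq E_1^-(-z)$ for a point $z\in\Sigma$, with a connection of
constant curvature. It has degree one. The direct sum $A(s)$ is a flow line on
$E'\oplus F$. Its limits have stable summands of distinct slopes $(2,1,-1)$ and
$(1,\frac12)$. So $f$ is Morse--Bott at both limits, by Lemma \ref{lem:MB}(ii).

As the genus is at least two, there is a nonzero holomorphic $1$-form vanishing
at $z$. Regard it as a $1$-form $\omega$ with values in
$\operatorname{Hom}(E_1^-,F)$. With $l\coloneqq2\pi/\vol(\Sigma)$, the form
\[
\theta(s)\coloneqq e^{-ls}\,\omega\,\pi^-g(s)^{-1}
\]
is a nonzero solution of \eqref{eq:theta} on $E'\oplus F$. By
\eqref{eq:Levinson} it is $O(e^{-ls/2})$ as $s\to\infty$ and $O(e^{ls})$ as
$s\to-\infty$. These pointwise bounds are uniform because the holomorphic
structures converge. So $\eta=\theta-\theta^*$ satisfies $d_A^*\eta=0$ and
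$\partial_s\eta=H_A\eta$, and decays at both ends. Its pairing with a solution
of the linearized flow is constant, and so vanishes if that solution is bounded
on a half line. Thus $\eta\neq0$ annihilates the tangent spaces of both the
unstable and the stable manifold.
\end{proof}

\section{Yang--Mills Morse homology}\label{sec:homology}

\subsection{The Morse complex}

Let $Y$ be regular, and orient the discs $D_x$. This orients the spheres $S_x$
and coorients the manifolds $W_x^s$. If $\ind x-\ind y=1$, the \emph{sign} of a
flow line from $x$ to $y$ is the local intersection number of $\ph_T|_{S_x}$
with $W_y^s$ at the corresponding point, for large $T$. Let $n(x,y)$ be the sum
of these signs, and put $\partial x\coloneqq\sum_yn(x,y)\,y$.

\begin{prop}\label{prop:cell}
The numbers $n(x,y)$ are finite sums, $\partial\circ\partial=0$, and the
homology of $(CM_*^a(Y),\partial)$ is isomorphic to $H_*(\B^a;\Z)$.
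\end{prop}

\begin{proof}
We claim that every point sufficiently close to a rest point $x$ either lies in
$W_x^s$ or flows to a rest point of smaller index. We use induction on $\ind x$.
Let $p_k\to x$ be points whose flow lines $\gamma_k$ first leave $N_x$ at times
$s_k$. Then $s_k\to\infty$. By Proposition \ref{prop:compact}(ii), a subsequence
of $\gamma_k(s_k+\cdot\,)$ converges to a complete flow line. It stays in $N_x$
for $s\le0$ and lies on $\partial N_x$ at $s=0$. So it is a nonconstant flow
line from $x$ to a rest point $x'$ with $\ind x'<\ind x$. For large $k$,
$\gamma_k$ comes close to $x'$. By the inductive hypothesis it converges to a
rest point of index at most $\ind x'$. This proves the claim.

The forward limit set of any point contains a complete flow line, and hence a
rest point. By the claim, every forward flow line converges, and the sets
\[
U_k\coloneqq\{p\in\B^a\mid\ind\lim_{s\to\infty}\ph_s(p)\le k\}
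\]
are open and forward invariant. We have $U_{-1}=\emptyset$ and $U_k=\B^a$ for
large $k$.

Let $W_k$ be the union of the $W_x^s$ with $\ind x=k$, taken small. By the
claim, $U_k'\coloneqq U_{k-1}\cup W_k$ is open, and $W_k$ is a closed cooriented
submanifold of it of codimension $k$. The set $U_k'$ is forward invariant, and
every compact subset of $U_k$ flows into it in finite time. Hence
\[
H_*(U_k,U_{k-1})\cong H_*(U_k',U_k'\setminus W_k)\cong H_{*-k}(W_k),
\]
the last step being the Thom isomorphism. Each $W_x^s$ is weakly contractible,
since compact subsets flow into a small disc. So $H_*(U_k,U_{k-1})$ is
concentrated in degree $k$, where it is free on the classes of the discs $D_x$.
The filtration is therefore cellular, and its cellular complex computes
$H_*(\B^a;\Z)$.

It remains to identify the boundary operator. If $\ind x=k$, then
$S_x\subseteq U_{k-1}$, and so $\ph_T(S_x)\subseteq U_{k-1}'$ for large $T$. The
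cellular boundary of $[D_x]$ is the class of $\ph_T|_{S_x}$ in
$H_{k-1}(U_{k-1}',U_{k-2})$. By (R3) this map is transverse to the closed
submanifold $W_{k-1}$. So it meets $W_{k-1}$ at finitely many points of $S_x$,
which correspond to the flow lines from $x$ to rest points of index $k-1$. The
coefficient of $[D_y]$ is the intersection number $n(x,y)$.
\end{proof}

\subsection{Morse--Bott theory}

Let $M=\Sigma$ and $a<a_*$. A \emph{Morse datum} is a Morse function $h$ on $\p$
together with a Morse--Smale vector field $X$ such that $dh(X)<0$ off $\crit h$,
and such that $X(c^+,c^-)=(c^+,-c^-)$ in suitable coordinates near each critical
point. Let $\psi_t$ be the flow of $X$, and $W^u_X$, $W^s_X$ its unstable and
stable manifolds. For $x\in C\cap\crit h$ put
$\Ind x\coloneqq\ind C+\ind_hx$.

A \emph{cascade} from $x$ to $y$ is either a nonconstant trajectory of $X$ from
$x$ to $y$, or a tuple of nonconstant unperturbed flow lines
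$\gamma_1,\dots,\gamma_m$ and times $t_1,\dots,t_{m-1}\ge0$ with
\begin{equation}\label{eq:cascade}
\gamma_1(-\infty)\in W_X^u(x),\qquad
\psi_{t_j}(\gamma_j(\infty))=\gamma_{j+1}(-\infty),\qquad
\gamma_m(\infty)\in W_X^s(y).
\end{equation}
Trajectories and flow lines are taken up to time shift. The cascade is
\emph{reduced} if $\gamma_j(\infty)\notin\crit h$ for $j<m$. A cascade that is
not reduced is a concatenation of at least two reduced ones.

The vanishing times $t_j$ group the $\gamma_j$ into chains. By Proposition
\ref{prop:automatic}, the chains of $k$ flow lines from $C$ to $C'$ form a
manifold of dimension $\dim C+\ind C-\ind C'-k$. We call the datum
\emph{generic} if, for each such grouping, the remaining conditions in
\eqref{eq:cascade} are transverse at all reduced cascades.

\begin{lem}\label{lem:datum}
For every Morse datum and a residual set of diffeomorphisms $b$ of $\p$, the
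datum $(h\circ b,b^*X)$ is generic. For a generic datum, every cascade from $x$
to $y$ has $\Ind x-\Ind y\ge1$. If equality holds, the cascade is reduced, has
all $t_j>0$, and is a nondegenerate solution of \eqref{eq:cascade}.
\end{lem}

\begin{proof}
The remaining conditions for $(h\circ b,b^*X)$ are those for $(h,X)$, applied to
the images under $b$ of the end points of the chains. For a reduced cascade
these end points are pairwise distinct. Indeed, $f$ strictly decreases along
each chain, and $h\circ b$ strictly decreases along each segment with $t_j>0$.
So their images can be varied independently by varying $b$, and parametric
transversality gives the first assertion. Adding up dimensions, the reduced
cascades with $\ell$ vanishing times form a manifold of dimension
$\Ind x-\Ind y-1-\ell$. The other assertions follow.
\end{proof}

Fix a generic datum. Extend $X$ to a smooth vector field $Y$ on $\B$ that is
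bounded and supported in $O_0$. Let $\ph^\eps$ be the semiflow of $Z+\eps Y$. It
leaves $\p$ invariant, and $\ph_s^\eps=\psi_{\eps s}$ there.

\begin{prop}\label{prop:corr}
For small $\eps>0$ the perturbation $\eps Y$ is regular. Its rest points are the
points $x\in\crit h$, with index $\Ind x$. If $\Ind x-\Ind y=1$, there are
finitely many cascades from $x$ to $y$. Each is approximated by exactly one flow
line of $\ph^\eps$ from $x$ to $y$, and there are no other such flow lines.
\end{prop}

\begin{proof}
\emph{Step 1. (R1) and (R2).}

Let $O$ be a thin tube around $\p$. We sample flow lines with a fixed time step
$\tau$, and write the samples as a base point $c_j\in\p$ and a normal part
$\nu_j$, as in the appendix. For a segment in $O$, \eqref{eq:decay} shows that
$\nu_j$ decays exponentially with the distance from the ends of the segment. It
also shows that $c_j$ follows $\psi_{\eps\tau}$ up to errors of size $C|\nu_j|$.
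In particular, a complete flow line in $O$ lies in $\p$.

By Proposition \ref{prop:compact}(iii), every complete flow line lies in $O$ for
large $|s|$. There the errors are summable. Since $h$ decreases along $X$, the
values $h(c_j)$ converge, and so $c_j$ converges to a critical point of $h$. This
gives (R2), and shows that the rest points are the points of $\crit h$. At such
a point $x\in C$ the linearization preserves $T_xC$, where it has eigenvalues
$\pm\eps$. On the quotient it is a small perturbation of a hyperbolic operator
of index $\ind C$. This gives (R1) and the formula for the index.

\emph{Step 2. Limits as $\eps\to0$.}

Let $\eps_k\to0$, and let $\gamma^k$ be nonconstant flow lines of $\ph^{\eps_k}$
from $x$ to $y$. If they lie in $O$, they are trajectories of $X$. Otherwise
apply Proposition \ref{prop:compact}(ii),(iii) and pass to a subsequence. The
times spent outside $O$ form finitely many clusters of bounded length, whose
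mutual distances tend to infinity. Near these clusters the $\gamma^k$ converge,
after time shifts, to nonconstant unperturbed flow lines
$\gamma_1,\dots,\gamma_m$.

Between two clusters, before the first and after the last, $\gamma^k$ stays in
$O$. By \eqref{eq:decay}, the errors in the motion of $c_j$ at distance at least
$i$ from the clusters add up to $O(10^{-i})$. So in the slow time $\eps_ks$ the
base points converge on bounded intervals to trajectories of $X$, and $h$
decreases up to a total error that tends to zero. The usual breaking argument
shows that they converge to possibly broken trajectories of $X$. These join $x$
to $\gamma_1(-\infty)$, each $\gamma_j(\infty)$ to $\gamma_{j+1}(-\infty)$, and
$\gamma_m(\infty)$ to $y$.

The limit is thus a concatenation of cascades. By Lemma \ref{lem:datum},
$\Ind x-\Ind y\ge1$. If equality holds, the limit is a single cascade with all
$t_j>0$, and $\eps_k$ times the duration of the $j$-th passage tends to $t_j$.
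The same limit argument, with $\eps_k=0$, applies to the members of a sequence of
cascades. So the set of cascades with $\Ind x-\Ind y=1$ is compact. It is
discrete, and hence finite.

\emph{Step 3. Existence and uniqueness near a cascade.}

Fix a cascade with $m\ge1$ and $\Ind x-\Ind y=1$, and let $T$ be large. We look
for points $q_j$ near $\gamma_j(-T)$ and $p_j$ near $\gamma_j(T)$ with
\begin{equation}\label{eq:match}
\ph^\eps_{2T}(q_j)=p_j,\qquad f(q_j)=f(\gamma_j(-T))\qquad(1\le j\le m).
\end{equation}
We let $q_1$ range over the family (b) of Lemma \ref{lem:passage}, each pair
$(p_j,q_{j+1})$ over a family (a), and $p_m$ over the family (c). The second
equation only fixes the time at which $q_j$ is sampled, since
$df(\dot\gamma_j)\ne0$. By that lemma, the solutions correspond bijectively to
the flow lines of $\ph^\eps$ from $x$ to $y$ that are close to the cascade in
the sense of Step 2.

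By the same lemma, the system \eqref{eq:match} converges in $C^1$ as $\eps\to0$
to the system defining cascades. The linearization of the limit is Fredholm,
because each $p_j$ ranges over a manifold of finite codimension. Its index is
$\Ind x-\Ind y-1=0$, and it is injective by Lemma \ref{lem:datum}. So it is
invertible. For small $\eps$ there is therefore exactly one solution near the
cascade, and it is nondegenerate. Together with Step 2 this gives the asserted
bijection.

\emph{Step 4. (R3).}

By Step 2 we need only consider index difference one. Then a flow line $\gamma$
is transverse if and only if every bounded solution $\xi$ of the linearized
equation along $\gamma$ is a multiple of $\dot\gamma$.

Let $\gamma$ be as in Step 3. At each $q_j$ add a multiple of $\dot\gamma$ to
$\xi$, so that the linearization of the second equation in \eqref{eq:match}
holds. The differences between consecutive multiples are absorbed by varying the
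time steps $\tau$ in the families (a). By the last statement of Lemma
\ref{lem:passage}, we obtain an element of the kernel of the linearization of
\eqref{eq:match}. It must vanish. So $\xi$ equals a fixed multiple of
$\dot\gamma$ at all sample times before $q_1$, and hence at all times.

If instead $\gamma$ lies in $\p$, the linearized form of \eqref{eq:decay} shows
that $\xi$ is tangent to $\p$. The Morse--Smale property of $X$ then gives the
claim.
\end{proof}

Orient $T_xW_X^u(x)\oplus\N^u_x$ for each $x\in\crit h$. For small $\eps$ this
orients the unstable discs of $\ph^\eps$. We define the sign of a cascade to be
the sign of the corresponding flow line. A transverse flow line depends
continuously on $\eps$, so this sign is independent of small $\eps$. The
\emph{cascade complex} is the free abelian group on $\crit h$, graded by $\Ind$,
with the boundary operator that counts cascades with these signs.

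\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:generic}, and part (ii) is Proposition
\ref{prop:cell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Part (i) follows from Proposition \ref{prop:threshold}, since a finite $a_*$ is
a critical value. Part (ii) is Proposition \ref{prop:automatic}. By Proposition
\ref{prop:corr} the cascade complex equals $(CM_*^a(\eps Y),\partial)$ for small
$\eps$. So (iii) follows from Proposition \ref{prop:cell}.
\end{proof}

\appendix
\section{Auxiliary results}

We describe orbits near a critical manifold $C$ by a boundary value problem of
Shilnikov type. Let $X$, $Y$, $\psi_t$ and $\ph^\eps$ be as in Section
\ref{sec:homology}. For $\eps=0$ only the Morse--Bott condition is used.

Take tubular coordinates $(c,u,w)$ with $c\in C$, $u\in\N^u_c$ and $w\in\N^s_c$.
Fix $\tau_1$ so large that for $\tau_1/2\le\tau\le2\tau_1$ the map $d\ph^0_\tau$
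expands $\N^u$ and contracts $\N^s$ by a factor of at least $100$. By the
implicit function theorem, in a thin tube and for small $\eps$ the relation
$(\bar c,\bar u,\bar w)=\ph_\tau^\eps(c,u,w)$ is locally equivalent to
\begin{equation}\label{eq:cross}
(u,\bar w)=\mathsf H(c,\bar u,w),\qquad
\bar c=\psi_{\eps\tau}(c)+\mathsf K(c,\bar u,w).
\end{equation}
The maps $\mathsf H$ and $\mathsf K$ are smooth, also in $(\eps,\tau)$, with
bounded derivatives up to order three. They vanish for $(\bar u,w)=0$, because
$C$ is invariant. With the maximum norm on pairs, $\mathsf H$ has Lipschitz
constant at most $1/10$ in $(\bar u,w)$.

For an orbit segment of $\ph^\eps_\tau$ put $\nu_j\coloneqq(u_{j+1},w_j)$, where
$j$ runs through an interval $I\subseteq\Z$. By \eqref{eq:cross},
$|\nu_j|\le\frac1{10}\max(|\nu_{j-1}|,|\nu_{j+1}|)$ for interior $j$. Let
$\partial I$ be the set of finite end points of $I$. For a segment in the tube
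of radius $\varrho$, iteration gives
\begin{equation}\label{eq:decay}
|\nu_j|\le\varrho\,10^{-\dist(j,\partial I)},\qquad
\dist\big(c_{j+1},\psi_{\eps\tau}(c_j)\big)\le C|\nu_j| .
\end{equation}

We use two kinds of contractible coordinate patches $U\subseteq C$, over which
we trivialize $\N^u$ and $\N^s$ isometrically. The first is a flow box around a
compact nonconstant segment of a trajectory of $X$. The second is a patch in
which $\psi_t(c^+,c^-)=(e^tc^+,e^{-t}c^-)$. By transporting it with $\psi_t$,
such a patch can be chosen to contain any given compact part of $W^u_X(x)$, or
of $W^s_X(y)$.

\begin{lem}\label{lem:passage}
For small $\varrho$ and $\eps>0$, the following orbit segments in the tube of
radius $\varrho$ over a slightly smaller patch form smooth families,
parametrized by the indicated data.
\begin{enumerate}
\item[(a)] Segments of $N$ steps over a flow box, with data
$(c_0,w_0,u_N,\tau)$. Here $N=N(\eps)$ is chosen with $\eps N\tau_1\to t_0>0$,
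and $\tau$ is near $\tau_1$.
\item[(b)] Backward half orbits converging to $x$, with data $(c_0^+,u_0)$ and
$\tau=\tau_1$.
\item[(c)] Forward half orbits converging to $y$, with data $(c_0^-,w_0)$ and
$\tau=\tau_1$.
\end{enumerate}
As $\eps\to0$, the end points converge in $C^1$, as functions of the data, to
local parametrizations of, respectively,
\begin{gather*}
\{(p,q,t)\in W^s(C)\times W^u(C)\times\R\mid\ev_-q=\psi_t(\ev_+p)\},
\quad\text{where }t=t_0\tau/\tau_1,\\
\ev_-^{-1}\big(W^u_X(x)\big),\qquad\ev_+^{-1}\big(W^s_X(y)\big).
\end{gather*}
Every bounded solution of the linearization of \eqref{eq:cross} along such a
segment is tangent to the family.
\end{lem}

\begin{proof}
Write $\mathsf K_i\coloneqq\mathsf K(c_i,\nu_i)$. In case (a), the second
equation in \eqref{eq:cross} is equivalent to
\[
c_j=c_0+\eps\tau jX+\sum_{0\le i<j}\mathsf K_i .
\]
In case (b), for bounded orbits, it is equivalent to
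\[
c_j^+=e^{\eps\tau j}c_0^+-\sum_{j\le i<0}e^{\eps\tau(j-i-1)}\mathsf K_i^+,\qquad
c_j^-=\sum_{i<j}e^{-\eps\tau(j-i-1)}\mathsf K_i^- .
\]
Case (c) is symmetric. In every case $c_j=c_j^0+\sum_ik_{ji}\mathsf K_i$, where
$c_j^0$ is determined by the data and $|k_{ji}|\le1$. The first equation in
\eqref{eq:cross} reads
\[
\nu_j=\big(\mathsf H^u(c_{j+1},\nu_{j+1}),\ \mathsf H^s(c_{j-1},\nu_{j-1})\big),
\]
where an entry with index outside $I$ is replaced by the corresponding datum.

We regard this as a fixed point problem for $(c-c^0,\nu)$, with the norms
\[
\|c\|\coloneqq\sup_j|c_j|,\qquad\|\nu\|\coloneqq\sup_j|\nu_j|/\omega_j,\qquad
\omega_j\coloneqq\sum_{i\in\partial I}2^{-|j-i|}.
\]
We have $\omega_{j\pm1}\le2\omega_j$ and $\sum_j\omega_j\le4$. So for a constant
$C$ independent of $\eps$ and $N$, the fixed point map preserves the set
$\{\|\nu\|\le2\varrho,\ \|c-c^0\|\le C\varrho\}$. On this set, increments
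$(\delta c,\delta\nu)$ change the new $\nu$ by at most
$\frac15\|\delta\nu\|+C\varrho\|\delta c\|$, and the new $c$ by at most
$C\|\delta\nu\|+C\varrho\|\delta c\|$. For small $\varrho$ the map is therefore a
$\frac12$-contraction for the norm $\|\nu\|+\|c\|/(4C)$.

By \eqref{eq:decay}, every segment in question lies in this set, and so is the
fixed point for its data. The first two derivatives of the fixed point map, with
respect to the unknowns and the data, are bounded uniformly in $\eps$. In case
(a) this uses that $\eps N$ is bounded. Hence the fixed point depends smoothly
on the data, with uniformly bounded first and second derivatives.

For $\eps=0$ the same contraction applies on half lines in any patch, with the
value of $c$ prescribed at $0$ or at infinity. This constructs the smooth
manifolds $W^s(C)$ and $W^u(C)$ and the submersions $\ev_\pm$.

To prove convergence we build approximate solutions. In cases (b) and (c), take
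$\nu$ and the terms $\mathsf K_i$ from the solution for $\eps=0$ with the same
data, and define $c$ by the formulas above. In case (a), take the forward half
orbit for $\eps=0$ with data $(c_0,w_0)$, and let $c_\infty$ be its limit. Take
also the backward half orbit with limit $c_\infty+tX$ and datum $u_N$, shifted
to end at $N$. Add their sequences $\nu$ and $\mathsf K_i$, and define $c$ in
the same way.

At any fixed distance from $\partial I$, the errors in \eqref{eq:cross} tend to
zero, uniformly in the data. By \eqref{eq:decay} they are everywhere
$O(10^{-\dist(j,\partial I)})$. So they tend to zero in the norm with weight
$\omega$. By the contraction property, the fixed point differs from the
approximate solution by $o(1)$. Uniform convergence and the bound on second
derivatives give convergence in $C^1$.

Finally, a bounded solution of the linearized equations satisfies
\[
|\delta\nu_j|\le\tfrac1{10}\max|\delta\nu_{j\pm1}|+C\max|\nu_{j\pm1}|
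\]
for interior $j$, with $C$ depending on the solution. So it has finite weighted
norm and solves the linearized fixed point equation. That equation has a unique
solution for each variation of the data, namely the derivative of the family.
\end{proof}

\end{document}
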